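\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{vide}[prop]{}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fX}{\mathfrak{X}}
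\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Qc}{\mathsf{Qc}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^{\dagger}}
\newcommand{\hdag}{{}^{\dagger}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title{Overholonomicity by descent of the constant coefficient\\
(Surholonomie par descente du coefficient constant)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Caro: over a perfect field of
characteristic $p>0$, overholonomic complexes of arithmetic $\D$-modules are
preserved by duality and by the four direct and inverse images, and unit-root
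overconvergent $F$-isocrystals on a smooth variety are overholonomic, hence
holonomic. The main point is that descent along an alteration holds for every
quasi-coherent complex, because it can be checked on the constant coefficient.
This removes Kedlaya's full faithfulness theorem and the duality theory of
overconvergent isocrystals from the proof.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Nous donnons une preuve courte d'un th\'eor\`eme de Caro : la surholonomie est
pr\'eserv\'ee par la dualit\'e et par les quatre images directes et inverses,
et tout $F$-isocristal surconvergent unit\'e sur une vari\'et\'e lisse est
surholonome, donc holonome. Le point essentiel est que la descente le long d'une
alt\'eration vaut pour tout complexe quasi-coh\'erent, car elle se teste sur le
coefficient constant.
\end{abstract}

\tableofcontents

\begin{center}
{\bf Introduction}
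\end{center}

In $\ell$-adic cohomology, lisse sheaves lie in a category of constructible
complexes which is closed under Grothendieck's operations. Berthelot's
arithmetic $\D$-modules are meant to provide such a category for overconvergent
$F$-isocrystals. His candidate, the category of holonomic $F$-complexes, came
with a list of stability conjectures \cite[5.3.6]{Ber02}. Caro went around these
conjectures by introducing overholonomic complexes (see \ref{def-ovhol}), and
proved the following result \cite{Car09b}.

\begin{theo*}[Caro]
Let $k$ be a perfect field of characteristic $p>0$.
\begin{enumerate}
\item On smooth formal schemes, overholonomicity is preserved by duality, local
cohomology, extraordinary inverse images and proper direct images. On
$k$-varieties embeddable in a proper smooth formal scheme, it is preserved by
duality and by $a_+$, $a_!$, $a^+$, $a^!$ for every morphism $a$.
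\item The arithmetic $\D$-module attached to a unit-root overconvergent
$F$-isocrystal on a smooth $k$-variety is overholonomic. The same holds for a
unit-root $F$-isocrystal overconvergent along a divisor of a smooth, not
necessarily proper, variety.
\item These modules are holonomic.
\end{enumerate}
\end{theo*}

Our purpose is to give a simpler proof of this theorem. The difficult assertion
is the second one. Like Caro, we deduce it from the theorems of de Jong
\cite{dJ96} and Tsuzuki \cite{Tsu02}, neither of which concerns $\D$-modules. It
is this deduction that we shorten.

In \cite{Car09b} it has three ingredients. The first is a descent lemma for
overconvergent isocrystals having a smooth compactification \cite[7.1]{Car09b}.
It requires comparing their two duals and identifying a composite of adjunction
maps with a trace. The second is the case of convergent isocrystals
\cite[7.3]{Car09b}, a double induction through four kinds of divisors. The third
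is another descent theorem, for singular compactifications \cite[6.3.1]{Car06a},
which rests on Kedlaya's full faithfulness theorem \cite{Ked04}. Later work
reached greater generality with further tools. The descent theorem was freed
from Frobenius structures in \cite{Car11}, by means of another full faithfulness
theorem. Caro and Tsuzuki \cite{CT12} treated all overconvergent $F$-isocrystals
through semistable reduction and a logarithmic comparison theorem, and Liu
\cite{Liu26} follows the same route over Laurent series fields. We use none of
these results, and no result of \cite{Car09b}.

\medskip

Here is the plan of the paper.

The first section states the published results on which we rely. The second
proves the criterion by which one passes from overholonomicity to holonomicity.
There the argument is Caro's \cite[2.5]{Car09b}, only condensed.

The third section contains our only descent statement (Theorem \ref{descent}).
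Over the smooth locus of a closed subscheme $Z$, \emph{every} quasi-coherent
complex supported on $Z$ is a direct summand of the direct image of its inverse
image on an alteration of $Z$. The projection formula reduces this to the
constant coefficient. For that coefficient, the two groups of morphisms involved
in a splitting do not change when $Z$ is shrunk. So the obvious splitting over
the \'etale locus extends, and there is no compatibility to check. Splitting off
the constant coefficient along an alteration of a smooth variety is the idea of
Berthelot's coherence theorem \cite{Ber96a} (see also \cite[\S 8]{Car19}), and
tensoring such a splitting is a familiar device in $\ell$-adic cohomology. What
we add is the extension argument, which allows $Z$ to be singular, and the
observation that the result makes the descent theorems for isocrystals
unnecessary.

In the fourth section we deduce that localizations outside divisors can be
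replaced, in the definition of overholonomicity, by arbitrary extraordinary
inverse images (Proposition \ref{test}). Overholonomic complexes are thus the
largest class of coherent complexes stable under duality and extraordinary
inverse images. In particular convergent isocrystals are overholonomic. The two
operations on classes of complexes used there are borrowed from
\cite[1.3]{Car18}. A characterization of the same shape was obtained in
\cite{Car09c} for the overcoherence of $F$-complexes on a proper formal scheme.

The fifth section transfers stability to varieties. The sixth proves assertions
2 and 3.

\begin{center}
{\bf Notation}
\end{center}

We fix a complete discrete valuation ring $\V$ with perfect residue field $k$ of
characteristic $p>0$ and fraction field $K$ of characteristic $0$. Frobenius
structures refer to a fixed power $F$ of Frobenius, lifted to $\V$. A
\emph{formal scheme} is a smooth, separated, quasi-compact formal $\V$-scheme.
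The last two conditions are harmless, as the properties we study are local.
Formal schemes are written $\fP,\fX,\dots$ and their special fibres
$P,X,\dots$. Closed subschemes of special fibres are reduced, and a divisor may
be empty. For $f\colon\fP'\to\fP$ we write $f_0$ for the map of special fibres
and $d_f=\dim P'-\dim P$. We abbreviate $\cO_{\fP,\Q}$ to $\cO_\fP$. A
subcategory is \emph{thick} if it is strictly full, triangulated and closed
under direct summands.

\section{Review of arithmetic $\D$-modules}

\begin{vide}[Quasi-coherent and coherent complexes]\label{coh}
We write $\Qc(\fP)$ for Berthelot's category
$\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}(\widehat{\D}^{(\bullet)}_\fP)$
of quasi-coherent complexes \cite[4.2]{Ber02}. For a divisor $T$ of $P$, the
category $D^{\mathrm b}_{\mathrm{coh}}(\D^\dagger_\fP(\hdag T)_\Q)$ embeds fully
faithfully in $\Qc(\fP)$ (\cite[4.2.4]{Ber02}, \cite[1.1.8]{Car06b}). Let
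$\Coh(\fP,T)$ be its essential image. The objects of
$\Coh(\fP):=\Coh(\fP,\emptyset)$ are called \emph{coherent}. They form a thick
subcategory, and coherence is local on $\fP$ \cite[2.2.8, 2.5.7]{Car16}.

The localization functor $(\hdag T)$ sends $\Coh(\fP)$ to $\Coh(\fP,T)$, and
$\E\cong(\hdag T)\E$ for $\E\in\Coh(\fP,T)$. A coherent
$\D^\dagger_\fP(\hdag T)_\Q$-module which vanishes outside $T$ is zero
\cite[4.3.12]{Ber96b}. Hence a morphism of $\Coh(\fP,T)$ which is invertible
outside $T$ is invertible.
\end{vide}

\begin{vide}[Direct and inverse images]\label{images}
The category $\Qc(\fP)$ has a tensor product $\otimes$ with unit $\cO_\fP$. A
morphism $f\colon\fP'\to\fP$ gives triangulated functors $f^!$ and $f_+$ between
$\Qc(\fP)$ and $\Qc(\fP')$, compatible with composition, and
$f^!\cO_\fP\cong\cO_{\fP'}[d_f]$ \cite[4.3]{Ber02}. They depend only on $f_0$,
exist even if $f_0$ does not lift, and commute with $F^*$. The projection
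formula \cite[2.1.4]{Car04} reads
\begin{equation}\label{proj}
f_+(\E'\otimes f^!\E)\cong f_+(\E'\otimes f^!\cO_\fP)\otimes\E,
\qquad \E\in\Qc(\fP),\ \E'\in\Qc(\fP').
\end{equation}
Coherence is preserved by $f^!$ for $f$ smooth and by $g_+$ for $g$ proper. If
such $f$ and $g$ have the same target, and $f'$, $g'$ are their base changes,
then $f^!g_+\cong g'_+f'^!$ on coherent complexes \cite[3.1.8]{Car04}.
\end{vide}

\begin{vide}[Duality]\label{dual}
The dual functor $\DD$ is a triangulated anti-equivalence of $\Coh(\fP)$. It
commutes with $F^*$ and with restriction to open subsets, and
$\DD\DD\cong\mathrm{id}$ \cite{Vir00}. For $g\colon\fP'\to\fP$ proper and $\E$,
$\E'$ coherent, one has (\cite{Vir04}, \cite[1.2]{Car06b})
\begin{gather}
\DD g_+\E'\cong g_+\DD\E',\label{reldual}\\
\Hom_\fP(g_+\E',\E)\cong\Hom_{\fP'}(\E',g^!\E).\label{adj}
\end{gather}
We use \eqref{adj} only for $g$ proper and smooth. It is induced by an
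isomorphism
$\mathbb{R}\cH om(g_+\E',\E)\cong\mathbb{R}g_*\mathbb{R}\cH om(\E',g^!\E)$, so
it commutes with restriction to open subsets of $\fP$.
\end{vide}

\begin{vide}[Local cohomology]\label{loc}
The references are \cite[2.2]{Car04} and \cite[\S\S 4--5]{Car16}. For $Z$ closed
in $P$ and $\E\in\Qc(\fP)$ there is a functorial distinguished triangle
\begin{equation}\label{tri}
\RG_Z\E\to\E\to(\hdag Z)\E\to\RG_Z\E[1].
\end{equation}
One has $\RG_P=\mathrm{id}$, $\RG_\emptyset=0$, $\RG_Z(\hdag Z)=0$, and
\begin{gather}
\RG_Z\RG_{Z'}\cong\RG_{Z\cap Z'},\qquad
(\hdag Z)(\hdag Z')\cong(\hdag Z\cup Z'),\label{comp}\\
\RG_Z\E\cong\RG_Z(\cO_\fP)\otimes\E,\qquad
f^!\RG_Z\cong\RG_{f^{-1}Z}f^!,\qquad
\RG_Zf_+\cong f_+\RG_{f^{-1}Z}.\label{comm}
\end{gather}
The formulas \eqref{comm} also hold for $(\hdag Z)$. The complex $\RG_Z\cO_\fP$
is coherent; this is Berthelot's theorem \cite{Ber96a}, which already enters the
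construction of $\RG_Z$. An object $\E$ of $\Coh(\fP,T)$ vanishes outside $Z$ if
and only if $\RG_Z\E\to\E$ is invertible. If $P$ is connected, every closed
$Z\ne P$ is a finite intersection of divisors. We note three formal
consequences.
\begin{enumerate}
\item[(i)] If $Z=T_1\cap\dots\cap T_n$, then $\RG_Z\E$ lies in the triangulated
subcategory generated by the $(\hdag\bigcup_{i\in I}T_i)\E$, for
$I\subset\{1,\dots,n\}$. This follows from \eqref{comp} and \eqref{tri}.
\item[(ii)] If $Z=Z_1\cup\dots\cup Z_n$, then $\RG_Z\E$ lies in the triangulated
subcategory generated by the $\RG_{Z_I}\E$, where $Z_I=\bigcap_{i\in I}Z_i$ and
$I\neq\emptyset$. This follows by induction on $n$ from the Mayer--Vietoris
triangle \cite[2.2.16]{Car04}.
\item[(iii)] If $\RG_Z\cM\to\cM$ is invertible, then
$\Hom(\cM,\RG_Z\E)\to\Hom(\cM,\E)$ is bijective. Indeed, by functoriality, every
morphism $\cM\to(\hdag Z)\E[i]$ factors through $\RG_Z(\hdag Z)\E[i]=0$.
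\end{enumerate}
\end{vide}

\begin{vide}[The Berthelot--Kashiwara theorem]\label{BK}
Let $u\colon\fZ\hookrightarrow\fP$ be a closed immersion of formal schemes, and
$T$ a divisor of $P$ such that $T\cap Z$ is a divisor of $Z$. Then $u_+$ and
$u^!$ are quasi-inverse equivalences between $\Coh(\fZ,T\cap Z)$ and the
category of objects of $\Coh(\fP,T)$ supported on $Z$, and they send modules to
modules. Moreover, on $\Qc(\fP)$,
\begin{equation}\label{uu}
u_+u^!\cong\RG_Z .
\end{equation}
See \cite[4.4.5, 5.3.3]{Ber02}, \cite[3.1.6]{Car04} and \cite[\S 5]{Car16}.
Recall that a smooth closed subscheme of $P$ lifts to such a $u$ over every
affine open subset of $\fP$.
\end{vide}

\begin{vide}[Isocrystals]\label{isoc}
Let $T$ be a divisor of $P$. By a theorem of Berthelot (\cite[4.4.5]{Ber96b},
\cite[4.6]{Ber00}, \cite[2.2.12]{Car06b}), the functor $\spe_*$ identifies the
($F$-)isocrystals on $P\setminus T$ overconvergent along $T$ with the coherent
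($F$-)$\D^\dagger_\fP(\hdag T)_\Q$-modules which are $\cO$-coherent outside $T$.
Let $E$ be such an isocrystal, $G$ a convergent isocrystal on $P$, and
$f\colon\fP'\to\fP$ a morphism such that $f^{-1}T$ is a divisor. Then
(\cite[\S 4]{Car09a}, \cite{Car05})
\begin{equation}\label{sp}
f^!\spe_*E\cong\spe_*(f_0^*E)[d_f],\qquad
\spe_*(j^\dagger G)\cong(\hdag T)\spe_*G,\qquad
\DD\,\spe_*G\cong\spe_*(G^\vee),
\end{equation}
where $j$ is the inclusion of $P\setminus T$. In particular
$\DD\cO_\fP\cong\cO_\fP$.

If $Z\subset P$ is smooth and closed and $T\cap Z$ is a divisor of $Z$, the
functors $u_+\spe_*$ attached to the local liftings $u$ of $Z$ glue to a functor
$\spe_{Z\hookrightarrow\fP,T,+}$ \cite{Car09a}; we drop $T$ when it is empty. If
$G$ is a convergent $F$-isocrystal on $Z$, and $h\colon\fX\to\fP$ is such that
$h_0$ factors through $b\colon X\to Z$, then, compatibly with Frobenius
\cite[4.1.8, 4.1.9]{Car09a},
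\begin{equation}\label{sp+}
h^!\spe_{Z\hookrightarrow\fP,+}G\cong\spe_*(b^*G)[\dim X-\dim Z].
\end{equation}
\end{vide}

\begin{vide}[Overcoherence and the functor $\spe_{U,+}$]\label{ovcoh}
An object $\E$ of $\Coh(\fP,T)$ is
\emph{$\D^\dagger_\fP(\hdag T)_\Q$-overcoherent} if
$(\hdag H)f^!\E\in\Coh(\fP',f^{-1}T)$ for every smooth $f\colon\fP'\to\fP$ and
every divisor $H$ of $P'$. By \cite[5.4.3]{Car16}, this agrees with the original
definition \cite[3.1.1]{Car04}. By \ref{loc}(i), one then has
$\RG_Wf^!\E\in\Coh(\fP',f^{-1}T)$ for every closed $W\subset P'$. When $T$ is
empty we just say \emph{overcoherent}. When $T$ is not empty, the condition does
not assert that $\E$ is coherent.

Let $Z\subset P$ be closed, with $U=Z\setminus T$ smooth. An \emph{overcoherent
$F$-isocrystal} on $(\fP,T,Z)$ is a $\D^\dagger_\fP(\hdag T)_\Q$-overcoherent
$F$-module $\E$, supported on $Z$, whose restriction to $\fP\setminus T$ is
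$\spe_{U\hookrightarrow\fP\setminus T,+}G$ for a convergent $F$-isocrystal $G$
on $U$. We call $\E$ \emph{unit-root} if $G$ is.

Now let $U$ be any smooth separated $k$-scheme and $E$ an overconvergent
$F$-isocrystal on $U$. Cover $U$ by affine open subsets, and write them
$U_\alpha=Z_\alpha\setminus T_\alpha$ inside proper formal schemes $\fP_\alpha$.
The object $\spe_{U,+}(E)$ of \cite{Car07} is a family of overcoherent
$F$-isocrystals $\E_\alpha$ on $(\fP_\alpha,T_\alpha,Z_\alpha)$ with gluing
data, and the convergent $F$-isocrystal of $\E_\alpha$ is the one underlying
$E|U_\alpha$. We use nothing else about this functor. By definition,
$\spe_{U,+}(E)$ is overholonomic (resp.\ holonomic) if every $\E_\alpha$ is.
\end{vide}

\begin{vide}[Alterations]\label{alt}
Let $Z\subset P$ be closed and integral. An \emph{embedded alteration} of $Z$ is
a pair $(g,Z')$, where $g\colon\fP'=\widehat{\mathbb P}^N_\fP\to\fP$ is the
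projection and $Z'\subset P'$ is a smooth integral closed subscheme, such that
$g(Z')=Z$ and $Z'\to Z$ is finite \'etale over a dense open subset of $Z$.
\begin{enumerate}
\item[(i)] (de Jong \cite[4.1]{dJ96}.) For every closed $W\subsetneq Z$ there is
an embedded alteration of $Z$ such that $Z'\cap g^{-1}W$ is a strict normal
crossing divisor of $Z'$.
\item[(ii)] (Tsuzuki \cite[1.3.1]{Tsu02}.) Suppose $P$ connected. Let $T$ be a
divisor of $P$, and $E$ a unit-root $F$-isocrystal on $P\setminus T$
overconvergent along $T$. There are an embedded alteration $(g,X')$ of $P$ and a
convergent $F$-isocrystal $G'$ on $X'$ such that the inverse image of $E$ is
isomorphic to $j^\dagger G'$, where $j$ is the inclusion of
$X'\setminus g^{-1}T$.
\end{enumerate}
De Jong's alteration is quasi-projective over $k$ and proper over $Z$, so it does
embed as a closed subscheme of some $\mathbb P^N_P$. In (ii) one dominates
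Tsuzuki's covering by such an alteration. Recall that being unit-root is a
condition on the fibres at the points of $P\setminus T$. It therefore depends
only on the underlying convergent $F$-isocrystal, and is preserved by inverse
images.
\end{vide}

\section{A criterion for holonomicity}

\begin{vide}\label{virrion}
Let $\cM$ be a coherent $F$-$\D^\dagger_{\fP,\Q}$-module. By Virrion
\cite[III.2.4, III.4.2, III.4.4]{Vir00}, the module $\cH^0\DD\cM$ is always
holonomic; $\cM$ is holonomic if and only if $\cH^i\DD\cM=0$ for $i\ne0$; and
$\DD$ preserves $F$-complexes with holonomic cohomology.

Overcoherence passes to cohomology modules, because for $f$ smooth and $H$ a
divisor the functors $f^![-d_f]$ and $(\hdag H)$ are exact on coherent modules.
It is also preserved by extraordinary inverse images \cite[3.1.7]{Car04}. So if
$\cM$ is overcoherent, its extraordinary fibres at closed points have
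finite-dimensional cohomology. By \cite[2.2.17]{Car06b}, this implies that $\cM$
is $\cO$-coherent on a dense open subset.
\end{vide}

\begin{prop}[Caro]\label{hol}
A coherent $F$-$\D^\dagger_{\fP,\Q}$-module $\E$ whose dual is overcoherent is
holonomic.
\end{prop}

\begin{proof}
Put $\cN_i=\cH^i\DD\E$ and let $S$ be the union of the supports of the $\cN_i$
for $i\neq0$. We must show that $S$ is empty. If it is not, replace $\fP$ by an
affine open subset on which $S$ is non-empty and smooth, and choose a lifting
$u$ of $S\hookrightarrow P$. For $i\neq0$ we have $\cN_i\cong u_+u^!\cN_i$, and
$u^!\cN_i$ is an overcoherent $F$-module. Shrinking $\fP$ again, with $S$ still
non-empty, we may assume that these finitely many modules are $\cO$-coherent.

By \eqref{reldual} and \eqref{sp}, the complex $\DD\cN_i$ is then concentrated
in degree $0$, so $\cN_i$ is holonomic for $i\neq 0$. The module $\cN_0$ is
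holonomic as well. Hence $\E\cong\DD\DD\E$ is holonomic, and $\cN_i=0$ for
$i\neq0$. This contradicts $S\neq\emptyset$.
\end{proof}

\section{Descent along an alteration}

In this section $\fP$ is connected, and no Frobenius structure is involved. For
an integral closed subscheme $Z\subset P$ of codimension $c$, consider the
coherent complex
\[
\delta_Z:=\RG_Z\cO_\fP[c].
\]
If $Z$ is smooth and lifts to $u\colon\fZ\hookrightarrow\fP$, then
$\delta_Z\cong u_+\cO_\fZ$ by \eqref{uu}.

\begin{lemm}\label{delta}
Suppose that $Z$ is smooth.
\begin{enumerate}
\item[(i)] The ring $\End_\fP(\delta_Z)$ is a field, and the restriction
$\End_\fP(\delta_Z)\to\End_\fV(\delta_Z)$ is bijective for every open
$\fV\subset\fP$ which meets $Z$.
\item[(ii)] There exists an isomorphism $\DD\delta_Z\cong\delta_Z$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose first that $\fP$ is affine, so that $\delta_Z\cong u_+\cO_\fZ$. Then
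(ii) follows from \eqref{reldual} and \eqref{sp}. By \ref{BK}, the sheaf
$\E nd(\delta_Z)$ is the sheaf $\cK$ of horizontal sections of $\cO_\fZ$. We
claim that $\cK(\fZ)$ is finite over $K$, and that $\cK(\fZ)\to\cK(\fY)$ is
bijective for every non-empty affine open $\fY\subset\fZ$. Both claims can be
checked after a finite unramified extension of $\V$. After a suitable one, each
connected component of $\fZ$ has a $\V$-point lying in $\fY$. Taylor expansion
at this point is injective, both on the component and on its intersection with
$\fY$. So on both the horizontal functions are the constants, and the claims
follow. Thus $\cK$ is a constant sheaf. Its value is a domain which is finite
over $K$, hence a field.

In general, the affine case shows that $\delta_Z$ and $\DD\delta_Z$ are locally
isomorphic modules supported on $Z$. It also shows that $\E nd(\delta_Z)$ is a
locally constant sheaf of fields on $Z$, and therefore that
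$\mathcal{I}som(\DD\delta_Z,\delta_Z)$ is a locally constant sheaf of non-empty
sets on $Z$. On an irreducible space every locally constant sheaf is constant.
This gives (i) and (ii).
\end{proof}

\begin{theo}\label{descent}
Let $Z\subset P$ be closed and integral, $T$ a divisor of $P$ such that
$Z\setminus T$ is smooth and non-empty, and $(g,Z')$ an embedded alteration of
$Z$. For every $\E\in\Qc(\fP)$ such that $\E\cong(\hdag T)\E$, the complex
$\RG_Z\E$ is a direct summand of $g_+\RG_{Z'}g^!\E$.
\end{theo}

\begin{proof}
Consider the coherent complexes $\cA=g_+\delta_{Z'}$ and $\cB=\delta_Z$. Since
$Z'\subset g^{-1}Z$ and $\dim Z'=\dim Z$, the formulas \eqref{comp} and
\eqref{comm} give $\RG_{Z'}g^!\cB\cong\delta_{Z'}$.

\medskip
\emph{Step 1. Over an open $\fV\subset\fP$ which meets $Z$, every morphism
$\cA\to\cB$ and every morphism $\DD\cB\to\cA$ extends to $\fP$.}

The open subset $\fV'=g^{-1}\fV$ meets $Z'$. By \eqref{adj} and \ref{loc}(iii)
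there are bijections
\[
\Hom_\fV(\cA,\cB)\cong\Hom_{\fV'}(\delta_{Z'},g^!\cB)
\cong\Hom_{\fV'}(\delta_{Z'},\RG_{Z'}g^!\cB)\cong\End_{\fV'}(\delta_{Z'}),
\]
which commute with restriction in $\fV$. By \ref{delta}(i) applied to $Z'$, the
map $\Hom_\fP(\cA,\cB)\to\Hom_\fV(\cA,\cB)$ is therefore bijective. By duality,
so is $\Hom_\fP(\DD\cB,\DD\cA)\to\Hom_\fV(\DD\cB,\DD\cA)$. Finally
$\DD\cA\cong g_+\DD\delta_{Z'}\cong\cA$ on $\fP$, by \eqref{reldual} and
\ref{delta}(ii).

\medskip
\emph{Step 2. There are morphisms $\alpha\colon\DD\cB\to\cA$ and
$\beta\colon\cA\to\cB$ on $\fP$ such that $\beta\alpha$ is non-zero on
$\fU:=\fP\setminus T$.}

Choose an affine open $\fV\subset\fU$ such that $Y=Z\cap V$ is non-empty and
$Y'=Z'\cap g^{-1}V$ is finite \'etale over $Y$. Lift $Y$ to
$v\colon\fY\hookrightarrow\fV$, and $Y'\to Y$ to a finite \'etale morphism
$b\colon\fY'\to\fY$. As $g$ is smooth and $\fY'$ is affine, the inclusion of
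$Y'$ lifts to a closed immersion $v'\colon\fY'\hookrightarrow g^{-1}\fV$ with
$gv'=vb$. Over $\fV$ we obtain
\[
\DD\cB\cong\cB\cong v_+\cO_\fY,\qquad
\cA\cong g_+v'_+\cO_{\fY'}\cong v_+b_+\cO_{\fY'}=v_+b_*\cO_{\fY'} .
\]
The inclusion $\cO_\fY\to b_*\cO_{\fY'}$ and the trace $b_*\cO_{\fY'}\to\cO_\fY$
are $\D^\dagger_{\fY,\Q}$-linear, and their composite is $\deg b\neq0$. Apply
$v_+$ to them, and extend the two resulting morphisms to $\fP$ by Step 1.

\medskip
\emph{Step 3. The complex $(\hdag T)\cB$ is a direct summand of
$(\hdag T)\cA$.}

The scheme $Z\setminus T$ is smooth and integral. So, by \ref{delta}, we have
$\DD\cB\cong\cB$ on $\fU$, and $\End_\fU(\cB)$ is a field. Being non-zero on
$\fU$, the morphism $\beta\alpha$ is thus invertible on $\fU$. Then
$(\hdag T)(\beta\alpha)$ is a morphism of $\Coh(\fP,T)$ which is invertible
outside $T$, hence invertible (\ref{coh}). Therefore $(\hdag T)\beta$ has a
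section.

\medskip
\emph{Step 4. Conclusion.}

Tensor with $\E$. For every $\cM\in\Qc(\fP)$ we have
$(\hdag T)(\cM)\otimes\E\cong\cM\otimes(\hdag T)\E\cong\cM\otimes\E$. So
$\cB\otimes\E$ is a direct summand of $\cA\otimes\E$. If $c$ is the codimension
of $Z$, then \eqref{comm} and \eqref{proj} give
\[
\cB\otimes\E\cong\RG_Z\E[c],\qquad
\cA\otimes\E\cong g_+\bigl(\RG_{Z'}(\cO_{\fP'})\otimes g^!\cO_\fP\bigr)[c]\otimes\E
\cong g_+\RG_{Z'}g^!\E[c].\qedhere
\]
\end{proof}

\section{Overholonomicity and stability}

\begin{defi}[{\cite[3.1]{Car09b}}]\label{def-ovhol}
A complex $\E$ on $\fP$ is \emph{$0$-overholonomic} if it is overcoherent. For
$r\geq1$, it is \emph{$r$-overholonomic} if $\E$ and all the complexes
$\DD(\hdag T)f^!\E$ are $(r-1)$-overholonomic, where $f\colon\fX\to\fP$ is
smooth and $T$ is a divisor of $X$. It is \emph{overholonomic} if it is
$r$-overholonomic for all $r$. We denote these classes by $\sH_r$ and
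$\sH_\infty$. For an $F$-complex, the conditions bear on the underlying complex.
\end{defi}

\begin{defi}\label{adm}
A \emph{class} $\sS$ assigns to each formal scheme $\fP$ a strictly full
subcategory $\sS(\fP)$ of $\Coh(\fP)$. We call it \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\sS(\fP)$ is thick in $\Qc(\fP)$, and belonging to it is a local
property on $\fP$;
\item[(A2)] $\sS$ is stable under $g_+$ for $g$ proper;
\item[(A3)] if $u$ is a closed immersion, $\E$ is coherent and $u_+\E\in\sS$,
then $\E\in\sS$.
\end{enumerate}
The class $\Coh$ is admissible, and so is an intersection of admissible classes.
If $\sS$ is admissible, then so is
$\sS^\vee:=\{\E\in\Coh : \DD\E\in\sS\}$, by \eqref{reldual}.
\end{defi}

\begin{prop}\label{test}
Let $\sS$ be an admissible class and $\E\in\Qc(\fP)$. The following conditions
are equivalent.
\begin{enumerate}
\item[(a)] $(\hdag T)f^!\E\in\sS$ for every smooth $f\colon\fX\to\fP$ and every
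divisor $T$ of $X$.
\item[(b)] $\RG_Zf^!\E\in\sS$ for every $f\colon\fX\to\fP$ and every closed
$Z\subset X$.
\item[(c)] $f^!\E\in\sS$ for every $f\colon\fX\to\fP$.
\end{enumerate}
The complexes which satisfy them form an admissible class $\sS^\circ$, stable
under all the functors $f^!$, $\RG_Z$ and $(\hdag Z)$.
\end{prop}

\begin{proof}
Condition (b) implies (c) by taking $Z=X$, and then (a) by \eqref{tri}.

(a)$\Rightarrow$(b). Write $f=q\gamma$, where
$\gamma\colon\fX\hookrightarrow\fX\times\fP$ is the graph and $q$ is the
projection, which is smooth. By (a), (A1) and \ref{loc}(i), applied on each
connected component, the complex $\cM=\RG_{\gamma(Z)}q^!\E$ lies in $\sS$. It is
supported on the graph. By \ref{BK}, the complex $\gamma^!\cM$ is coherent and
$\gamma_+\gamma^!\cM\cong\cM$. Hence $\RG_Zf^!\E\cong\gamma^!\cM$ lies in $\sS$,
by (A3).

(c)$\Rightarrow$(b). Condition (c) passes from $\E$ to $f^!\E$. So we may assume
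that $f$ is the identity, that $P$ is connected, and that $Z\neq P$. By
\ref{alt}(i), choose an embedded alteration $(g,X')$ of $P$ such that
$D=X'\cap g^{-1}Z$ is a strict normal crossing divisor of $X'$. Apply Theorem
\ref{descent} to the subscheme $P$, the empty divisor and the complex $\RG_Z\E$.
It shows that $\RG_Z\E$ is a direct summand of
\[
g_+\RG_{X'}g^!\RG_Z\E\cong g_+\RG_Dg^!\E .
\]
By (A1), (A2) and \ref{loc}(ii), it is enough to prove that $\RG_Yg^!\E\in\sS$
when $Y$ is an intersection of irreducible components of $D$. Such a $Y$ is
smooth, so it has a lifting $u$ locally on $\fP'$. There
$\RG_Yg^!\E\cong u_+(gu)^!\E$, which lies in $\sS$ by (c) and (A2).

It remains to prove the last assertion. Property (A1) for $\sS^\circ$ is clear
from (c). Stability under $f^!$ and $\RG_Z$ is clear from (b), \eqref{comp} and
\eqref{comm}, and stability under $(\hdag Z)$ follows by \eqref{tri}. Stability
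under $u^!$ gives (A3), since $\E\cong u^!u_+\E$ for $\E$ coherent. For (A2),
let $g$ be proper and $\E'\in\sS^\circ$. For $f$ and $T$ as in (a), base change
(\ref{images}) and \eqref{comm} give
\[
(\hdag T)f^!g_+\E'\cong g'_+(\hdag g'^{-1}T)f'^!\E' .
\]
This is the proper direct image of an object of $\sS^\circ\subset\sS$, so it
lies in $\sS$.
\end{proof}

In view of condition (a), Definition \ref{def-ovhol} now reads
\begin{equation}\label{rec}
\sH_0=\Coh^\circ,\qquad \sH_{r}=\sH_{r-1}\cap(\sH_{r-1}^\vee)^\circ .
\end{equation}

\begin{theo}\label{stab}
For every $r\in\N\cup\{\infty\}$, the class $\sH_r$ is admissible. In
particular it is local, thick and stable under proper direct images. It is also
stable under all the functors $f^!$, $\RG_Z$ and $(\hdag Z)$. The functor $\DD$
sends $\sH_{r+1}$ to $\sH_r$, and so preserves $\sH_\infty$.
\end{theo}

\begin{proof}
For the assertion on $\DD$, take $f=\mathrm{id}$ and $T=\emptyset$ in
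\ref{def-ovhol}. The others follow from \eqref{rec} and \ref{test}, by induction
for $r$ finite and by intersection for $r=\infty$.
\end{proof}

\begin{rema}
The theorem extends to morphisms $f_0\colon P'\to P$ which do not lift. The
functor $f_0^!$ preserves $\sH_r$, since $f_0$ lifts locally on $\fP'$. So does
$f_{0+}$ if $f_0$ is a closed immersion, since $f_0$ then lifts locally on
$\fP$. Finally, so does $f_{0+}$ if $f_0$ is proper and $\fP'$ embeds in a
proper formal scheme $\fX$. Indeed, $f_0$ is then the closed immersion
$P'\hookrightarrow X\times P$ followed by the reduction of the projection
$\fX\times\fP\to\fP$.
\end{rema}

\begin{theo}\label{largest}
The overholonomic complexes form the largest class of coherent complexes which
is stable under $\DD$ and under $f^!$ for all morphisms $f$ of formal schemes.
\end{theo}

\begin{proof}
The class $\sH_\infty$ has these properties by \ref{stab}. Let $\sC$ be any
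class which has them. By \ref{test}(c), if $\sC$ is contained in an admissible
class $\sS$, then it is contained in $\sS^\circ$. Thus $\sC\subset\sH_0$. If
$\sC\subset\sH_{r-1}$, then $\sC\subset\sH_{r-1}^\vee$ by stability under $\DD$,
and so $\sC\subset\sH_r$ by \eqref{rec}.
\end{proof}

\begin{coro}\label{conv}
For every convergent isocrystal $G$ on $P$, the module $\spe_*G$ is
overholonomic.
\end{coro}

\begin{proof}
Consider the complexes which, on each connected component, are isomorphic to a
shift of some $\spe_*G$. By \eqref{sp}, they form a class stable under $\DD$ and
all $f^!$.
\end{proof}

\section{Overholonomic complexes on a variety}

\begin{vide}
Let $U$ be a $k$-variety embedded in a proper formal scheme $\fP$. Write
$U=Z\setminus T$ with $Z$ and $T$ closed in $P$. Following Caro, let
$D^{\mathrm b}_{\mathrm{ovhol}}(U)$ be the category of overholonomic complexes
$\E$ on $\fP$ such that
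\begin{equation}\label{supp}
(\hdag Z)\E=0,\qquad\RG_T\E=0.
\end{equation}

Let $a\colon U'\to U$ be a morphism, where $U'=Z'\setminus T'$ is embedded in a
proper $\fP'$. After replacing $\fP'$ by $\fP'\times\fP$, we may assume that $a$
extends to a proper smooth $f\colon\fP'\to\fP$. We take for $Z'$ the closure of
$U'$ and we enlarge $T'$, so that $Z'\subset f^{-1}Z$ and $T'\supset f^{-1}T$.
The five operations are defined by
\[
\DD_U=(\hdag T)\DD,\quad a_+=f_+,\quad a^!=\RG_{Z'}(\hdag T')f^!,\quad
a_!=\DD_Ua_+\DD_{U'},\quad a^+=\DD_{U'}a^!\DD_U .
\]
By \cite[3.2.4, 3.2.8]{Car04}, the category of \emph{overcoherent} complexes
satisfying \eqref{supp} depends only on $\fP$ and $U$, and when $a$ is an
isomorphism the functors $a_+$ and $a^!$ are quasi-inverse equivalences between
these categories.
\end{vide}

\begin{theo}\label{var}
The functors $\DD_U$, $a_+$, $a^!$, $a_!$ and $a^+$ respect the categories
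$D^{\mathrm b}_{\mathrm{ovhol}}$. Up to equivalence,
$D^{\mathrm b}_{\mathrm{ovhol}}(U)$ does not depend on the embedding of $U$. The
same holds for $F$-complexes.
\end{theo}

\begin{proof}
The five functors commute with $F^*$, and they preserve overholonomicity by
\ref{stab}. We check the conditions \eqref{supp}. For $a^!\E$ they follow from
\ref{loc}. For $\DD_U\E$ they hold because $\DD\E$, like $\E$, vanishes outside
$Z$. For $a_+\E'$ we have, by \eqref{comm} and \eqref{comp},
\[
(\hdag Z)f_+\E'\cong f_+(\hdag f^{-1}Z)(\hdag Z')\E'=0,\qquad
\RG_Tf_+\E'\cong f_+\RG_{f^{-1}T}\RG_{T'}\E'=0 .
\]
The functors $a_!$ and $a^+$ are composites of these three. Finally, two
embeddings of $U$ are dominated by their product, and the equivalences recalled
above restrict to overholonomic complexes by what we have just proved.
\end{proof}

\section{Overholonomicity of unit-root overconvergent $F$-isocrystals}

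\begin{theo}\label{smooth}
Let $Z\subset P$ be smooth and closed, and $T$ a divisor of $P$ such that
$T\cap Z$ is a divisor of $Z$. Let $E$ be a unit-root $F$-isocrystal on
$Z\setminus T$ overconvergent along $T\cap Z$. Then
$\E=\spe_{Z\hookrightarrow\fP,T,+}(E)$ is overholonomic.
\end{theo}

\begin{proof}
Locally on $\fP$ we have $\E\cong u_+\spe_*E$ for a lifting $u$ of $Z$. By
\ref{stab}, we may therefore assume that $Z=P$ is connected and that
$\E=\spe_*E$.

Take $(g,X')$ and $G'$ as in \ref{alt}(ii). By \ref{descent}, $\E$ is a direct
summand of $g_+\RG_{X'}g^!\E$. By \ref{stab}, it suffices to prove that
$\RG_{X'}g^!\E$ is overholonomic on each affine open subset of $\fP'$. On such a
subset, choose a lifting $u'$ of $X'$ and put $h=gu'$. Then $d_h=0$ and
$h^{-1}T$ is a divisor. So \eqref{uu} and \eqref{sp} give
\[
\RG_{X'}g^!\E\cong u'_+h^!\spe_*E\cong u'_+\spe_*(j^\dagger G')
\cong u'_+(\hdag h^{-1}T)\spe_*G' .
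\]
This complex is overholonomic by \ref{conv} and \ref{stab}.
\end{proof}

\begin{theo}\label{general}
Let $Z\subset P$ be closed, and $T$ a divisor of $P$ such that $U=Z\setminus T$
is smooth. Every unit-root overcoherent $F$-isocrystal $\E$ on $(\fP,T,Z)$ is
overholonomic.
\end{theo}

\begin{proof}
We may assume $\fP$ connected. We have $\E\cong\RG_Z\E$, and $\RG_W\E=0$ for
every closed $W\subset T$. As $U$ is smooth, two distinct irreducible components
of $Z$ meet only inside $T$. By \ref{loc}(ii), it is thus enough to show that
$\RG_{Z_1}\E$ is overholonomic for each irreducible component
$Z_1\not\subset T$ of $Z$.

Let $(g,Z')$ be an embedded alteration of $Z_1$. By \ref{descent},
$\RG_{Z_1}\E$ is a direct summand of $g_+\RG_{Z'}g^!\E$. Over an affine open
subset of $\fP'$, choose a lifting $u'$ of $Z'$, with source $\fZ'$, and put
$h=gu'$. There $\RG_{Z'}g^!\E\cong u'_+h^!\E$. By \ref{stab}, it remains to
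prove that $h^!\E$ is overholonomic.

The closed subset $T'=h^{-1}T$ is a divisor, because $Z'$ is integral and
$Z_1\not\subset T$. By \ref{ovcoh}, the complex $\RG_{Z'}g^!\E$ lies in
$\Coh(\fP',g^{-1}T)$. So $h^!\E\cong u'^!\RG_{Z'}g^!\E$ lies in $\Coh(\fZ',T')$,
by \ref{BK}. It inherits a Frobenius structure from $\E$. Let $G$ be the
convergent $F$-isocrystal of $\E$. By \eqref{sp+}, the restriction of $h^!\E$
outside $T'$ is $\spe_*(b^*G)$, where $b$ is the morphism to $U$ induced by $h$.
By \ref{coh}, $h^!\E$ is therefore concentrated in degree $0$. By \ref{isoc}, it
is of the form $\spe_*E'$ for an $F$-isocrystal $E'$ overconvergent along $T'$.
The convergent $F$-isocrystal underlying $E'$ is $b^*G$, so $E'$ is unit-root.
Theorem \ref{smooth}, applied on $\fZ'$, completes the proof.
\end{proof}

\begin{coro}\label{final}
Let $U$ be a smooth separated $k$-scheme and $E$ a unit-root overconvergent
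$F$-isocrystal on $U$. Then $\spe_{U,+}(E)$ is overholonomic and holonomic. The
modules $\E$ of \ref{smooth} and \ref{general} are holonomic too.
\end{coro}

\begin{proof}
Each component $\E_\alpha$ of $\spe_{U,+}(E)$ is a unit-root overcoherent
$F$-isocrystal (\ref{ovcoh}), so it is overholonomic by \ref{general}. An
overholonomic $F$-module is coherent and has an overcoherent dual, so it is
holonomic by \ref{hol}.
\end{proof}

\begin{rema}
Kedlaya's full faithfulness theorem is used in \cite{Car06a,Car07}, where the
equivalence $\spe_{U,+}$ appearing in the statement of \ref{final} is
constructed. Neither the statement nor the proof of Theorem \ref{general} uses
that theorem or that equivalence.
\end{rema}

\end{document}
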